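\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}
\newcommand{\C}{{\mathbf C}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\coker}{\operatorname{coker}}

\begin{document}

\title[Telescopic linkages without Morse theory]
{Homology of planar telescopic linkages without Morse theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Farber and Fromm describing the
integral homology of the configuration space of a planar linkage with one
telescopic leg. Two explicit deformations replace the Morse theory, and one
change of basis in an exterior algebra replaces the calculation of
intersection numbers.
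\end{abstract}

\maketitle

\section{Introduction}

Join $n$ rigid bars by hinges into a closed chain and let the chain move in
the plane, with crossings allowed. This mechanism is called a planar linkage,
and the shapes it can take form its configuration space. For generic lengths
of the bars this space is a closed manifold of dimension $n-3$. If one bar is
replaced by a \emph{telescopic leg}, which may take any length in a given
interval, one obtains instead a manifold with boundary of dimension $n-2$.

The topology of linkages with rigid bars was studied by K.~Walker \cite{Wa},
J.-Cl.~Hausmann \cite{Hau}, M.~Kapovich and J.~Millson \cite{KM} and many
others. M.~Farber and D.~Sch\"utz \cite{FS} determined the homology groups
for all lengths; see \cite{PZ} for an approach through discrete Morse theory.
R.~J.~Milgram and J.~C.~Trinkle \cite{MT} allowed one side to vary and
described the resulting spaces as unions of thickened tori. The homology of
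linkages with a telescopic leg was computed by M.~Farber and V.~Fromm
\cite{FF}, who treated a leg that can shrink to a point in the sequel
\cite{FF2}.

The proof in \cite{FF} starts from an exact sequence which reduces the problem
to two tasks. The first is to find the homology of the space of shapes of a
robot arm whose ends are at least a given distance apart. The answer is taken
from \cite{FS}, where it rests on a computation of Morse indices and on two
theorems about Morse functions invariant under an involution. The second task
is to diagonalize an intersection pairing between two such homology groups.
This is done by splitting each group into three summands, correcting one
summand, and showing through a study of orientations that the remaining terms
cancel in pairs.

In this paper we keep the exact sequence and settle each task by a short
lemma. Lemma \ref{model} deforms the space of shapes onto a union of
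coordinate subtori, whose homology can be read off from its cells.
Lemma \ref{basis} gives a basis of this homology in which the map to be
studied sends every basis element to zero or, up to sign, to a basis element.
The whole argument is contained in \S\ref{proofs}. It quotes no result about
linkages, and its most advanced tool is Poincar\'e--Lefschetz duality.

Both lemmas have antecedents. Lemma \ref{model} is a homotopy version of the
homology basis of \cite{FS}, in the spirit of the decompositions in \cite{MT}.
Coordinatewise retractions onto polyhedral products are standard in toric
topology \cite{BP}, and unions of coordinate subtori serve as models for
regions of a torus in \cite{BS}. Lemma \ref{basis} exchanges the longest bar
for a shorter one. This exchange is used in \cite[\S 5]{FS} and
\cite[\S 4]{FF2}, together with intersection numbers, to find the image of the
same homology in that of the ambient torus. In the form used here it is the
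invariance of shifted complexes under triangular substitutions, familiar from
algebraic shifting \cite{Kal}.

\section{The configuration space}

Fix real numbers
\[
0<\ell_1\le \ell_2\le\dots\le \ell_{n-1},\qquad 0<\ell_n^-<\ell_n^+ .
\]
We call them the metric data $A$ of the linkage, and we write
\[
\ell^\pm=(\ell_1,\dots,\ell_{n-1},\ell_n^\pm),\qquad a=\ell_n^-,\qquad
b=\ell_n^+ .
\]
The configuration space $M_A$ is the space of all $(z_1,\dots,z_n)\in\C^n$
with
\[
|z_{j+1}-z_j|=\ell_j\quad (1\le j\le n-1),\qquad a\le |z_n-z_1|\le b,
\]
taken modulo orientation preserving isometries of the plane. The data $A$ is
\emph{generic} if neither $a$ nor $b$ has the form
$\pm\ell_1\pm\dots\pm\ell_{n-1}$.

\begin{proposition}\label{manifold}
For generic $A$ the space $M_A$ is a compact smooth $(n-2)$-manifold. Its
boundary consists of the configurations in which the telescopic leg has length
$a$ or $b$.
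\end{proposition}

This is \cite[Proposition 1]{FF}; we repeat the short proof in
\S\ref{proofs}.

\section{The Betti numbers}\label{betti}

A subset $J\subset\{1,\dots,n\}$ is \emph{long} with respect to a vector
$\ell=(\ell_1,\dots,\ell_n)$ if
$\sum_{j\in J}\ell_j>\sum_{j\notin J}\ell_j$, and \emph{short} if its
complement is long. For any integer $k$ define, as in \cite{FF}:
\begin{itemize}
\item $\alpha_k(\ell)$ is the number of sets $J\subset\{1,\dots,n-1\}$ with
$|J|=n-1-k$ that are long with respect to $\ell$;
\item $\beta_k(\ell,\ell')$ is the number of sets $J\subset\{1,\dots,n-2\}$
with $|J|=n-2-k$ such that $J\cup\{n\}$ is short with respect to $\ell$ and
$J\cup\{n-1\}$ is long with respect to $\ell'$.
\end{itemize}

It is convenient to restate these definitions. For
$S\subset\{1,\dots,n-1\}$ and $c>0$ put
\[
w(S)=\sum_{j=1}^{n-1}\ell_j-2\sum_{j\in S}\ell_j,\qquad
\Delta_c=\{S;\ w(S)\ge c\}.
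\]
The family $\Delta_c$ is closed under passing to subsets. The set
$S\cup\{n\}$ is short with respect to $(\ell_1,\dots,\ell_{n-1},c)$ exactly
when $w(S)>c$. If $A$ is generic and $c\in\{a,b\}$, this says that
$S\in\Delta_c$. Taking complements we find, for generic $A$:
\begin{enumerate}
\item[(A)] $\alpha_k(\ell^-)$ and $\alpha_k(\ell^+)$ count the $k$-element
sets in $\Delta_a$ and in $\Delta_b$ respectively;
\item[(B)] $\beta_k(\ell^+,\ell^-)$ counts the splittings
$\{1,\dots,n-2\}=S\sqcup J$ with $|S|=k$, $S\in\Delta_a$ and $J\in\Delta_b$.
\end{enumerate}
Statement (B) also holds with $\ell^+,\ell^-$ and $a,b$ interchanged.
Exchanging the names of $S$ and $J$ therefore gives
\begin{equation}\label{symmetry}
\beta_k(\ell^+,\ell^-)=\beta_{n-2-k}(\ell^-,\ell^+).
\end{equation}

\begin{theorem}[Farber and Fromm \cite{FF}]\label{main}
Let $A$ be generic. For $k=0,\dots,n-2$ the group $H_k(M_A;\Z)$ is free
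abelian of rank
\[
\alpha_k(\ell^-)-\beta_k(\ell^+,\ell^-)
+\alpha_{n-3-k}(\ell^+)-\beta_{n-3-k}(\ell^-,\ell^+).
\]
\end{theorem}

\section{Examples}

\begin{example}
Take four bars of length $1$ and $0<a<b<2$. Both $\Delta_a$ and $\Delta_b$
consist of the empty set and the four singletons, so there is no splitting of
$\{1,2,3\}$ as in (B). The Betti numbers are $1,8,1$. They are those of the
space of equilateral pentagons, a surface of genus four.
\end{example}

\begin{example}
Take bars of lengths $4,8,10$ and $[a,b]=[1,12]$. Then
\[
\Delta_a=\{\emptyset,\{1\},\{2\},\{3\}\},\qquad
\Delta_b=\{\emptyset,\{1\}\},
\]
and the only splitting as in (B) is $S=\{2\}$, $J=\{1\}$. Hence $H_0$ has rank
$1-0+1-1=1$ and $H_1$ has rank $3-1+1-0=3$. This space is identified in
\cite{FF} as a sphere with four holes.
\end{example}

\section{Proofs of Proposition \ref{manifold} and Theorem \ref{main}}
\label{proofs}

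Removing the telescopic leg leaves a robot arm with $n-1$ bars. The directions
$u_j=(z_{j+1}-z_j)/\ell_j$ of these bars form a point $u$ of the torus
$T=(S^1)^{n-1}$, and the vector joining the ends of the arm is
\[
\sigma(u)=\sum_{j=1}^{n-1}\ell_ju_j\in\C .
\]
Let $q:T\to W$ be the quotient by the diagonal circle, so that $W$ is the
space of shapes of the arm. Define $\rho$ on $W$ by $\rho(q(u))=|\sigma(u)|$.
Then
\[
M_A=\rho^{-1}[a,b].
\]
For $c>0$ we put $W_c=\rho^{-1}[c,\infty)$. All homology and cohomology groups
have integer coefficients.

\begin{proof}[Proof of Proposition \ref{manifold}]
Write $u_j=e^{i\theta_j}$. The derivative of $|\sigma|^2$ with respect to
$\theta_j$ is $-2\ell_j\operatorname{Im}(\bar\sigma u_j)$. At a critical point
with $\sigma\ne0$ we thus have $u_j=\pm\sigma/|\sigma|$ for all $j$, whence
$|\sigma|=\pm\ell_1\pm\dots\pm\ell_{n-1}$. So $a$ and $b$ are regular values
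of $\rho$ on the closed $(n-2)$-manifold $W$.
\end{proof}

For $S\subset\{1,\dots,n-1\}$ and $c>0$ let
\[
T_S=\{u\in T;\ u_j=1\text{ for all }j\notin S\},\qquad
K_c=\bigcup_{S\in\Delta_c}T_S .
\]

\begin{lemma}\label{model}
The map $q$ restricts to a homotopy equivalence $K_c\to W_c$.
\end{lemma}

\begin{proof}
Let $X=\{u\in T;\ \re\sigma(u)\ge c\}$. Then $q(X)\subset W_c$, and
$K_c\subset X$ because $\re\sigma\ge w(S)$ on $T_S$. We show that both maps
$K_c\hookrightarrow X\to W_c$ are homotopy equivalences.

First we rotate the arm as a whole. Let $s:W_c\to X$ assign to a shape its
unique representative with $\sigma$ real and positive. Then $qs$ is the
identity. On $X$ we have $|\arg\sigma|<\pi/2$, and the homotopy
\[
u\mapsto e^{-it\arg\sigma(u)}u,\qquad 0\le t\le1,
\]
does not decrease $\re\sigma$. It joins the identity of $X$ to $sq$.

Next we rotate the bars separately. For $t\ge1$ let $g_t:S^1\to S^1$ stretch
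the circle away from $-1$ by the factor $t$, stopping at the point $1$:
\[
g_t(-e^{i\theta})=
\begin{cases}
-e^{it\theta}, & |\theta|\le\pi/t,\\
1, & \pi/t\le|\theta|\le\pi .
\end{cases}
\]
Applying $g_t$ to every coordinate gives a homotopy $G_t:T\to T$ with
$G_1=\mathrm{id}$. It preserves $X$ since $\re g_t(z)\ge\re z$, and it
preserves $K_c$ since $g_t(1)=1$. Given $u\in X$, let
$S=\{j;\ g_t(u_j)\ne1\}$, so that $G_t(u)\in T_S$. For $j\in S$ we have
$\re u_j\le-\cos(\pi/t)$, and therefore
\[
c\le\re\sigma(u)\le w(S)+\bigl(1-\cos(\pi/t)\bigr)\sum_{j=1}^{n-1}\ell_j .
\]
The function $w$ takes finitely many values. Hence for a sufficiently large
$t$, independent of $u$, this inequality forces $w(S)\ge c$. For such $t$ the
map $G_t$ sends $X$ into $K_c$ and is a homotopy inverse of the inclusion.
\end{proof}

Recall the homology of a torus \cite[\S 3.C]{Hat}. Under the Pontryagin
product, $H_*(T)$ is the exterior algebra on the classes $e_1,\dots,e_{n-1}$
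of the coordinate circles. The subtori $T_S$ are the closed cells of a cell
structure on $T$ with zero boundary operator, and $T_S$ represents the
monomial $e_S=\prod_{j\in S}e_j$ (factors in increasing order). Consequently
$H_*(K_c)$ is the subgroup of $H_*(T)$ with basis $e_S$, $S\in\Delta_c$.

Identify $W$ with the subtorus $u_{n-1}=1$, so that $q(u)=u_{n-1}^{-1}u$ and
$H_*(W)$ has the basis $e_S$, $S\subset\{1,\dots,n-2\}$. Since $q$ is a group
homomorphism, $q_*$ is a ring homomorphism. It fixes $e_1,\dots,e_{n-2}$ and
kills the class
\[
\omega=e_1+\dots+e_{n-1}
\]
of the diagonal circle.

\begin{lemma}\label{basis}
The group $H_*(W_c)$ has a basis of classes $x_S$ of degree $|S|$, indexed by
$S\in\Delta_c$, such that the inclusion $W_c\subset W$ sends $x_S$ to $e_S$ if
$n-1\notin S$, and to $0$ if $n-1\in S$.
\end{lemma}

\begin{proof}
By Lemma \ref{model} we may replace the inclusion by $q:K_c\to W$. Let
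$S\in\Delta_c$. If $n-1\notin S$, put $x_S=e_S$. Otherwise let
$R=S\setminus\{n-1\}$ and put
\[
x_S=e_R\,\omega=e_S+\sum_{j\notin S}\pm\, e_{R\cup\{j\}} .
\]
Each set $R\cup\{j\}$ in this sum omits $n-1$, and it belongs to $\Delta_c$
because $\ell_j\le\ell_{n-1}$. So the $x_S$ lie in $H_*(K_c)$ and arise from
the basis $e_S$ by a unitriangular substitution. Their images are as stated,
since $q_*\omega=0$.
\end{proof}

We use duality in the following form \cite[Chapter VI, \S 8]{Br}. Let $V$ be a
compact submanifold of codimension zero, possibly with boundary, in a closed
oriented $d$-manifold $W$. There is an isomorphism
$H_k(W,W\setminus V)\cong H^{d-k}(V)$ under which the natural map
$H_k(W)\to H_k(W,W\setminus V)$ becomes Poincar\'e duality
$H_k(W)\cong H^{d-k}(W)$ followed by restriction to $V$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $d=n-2$. The space $N=W_a\setminus W_b=\rho^{-1}[a,b)$ is $M_A$ with some
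boundary components removed, so it is homotopy equivalent to $M_A$. The
homology sequence of the pair $(W_a,N)$ gives
\begin{equation}\label{sequence}
0\to\coker\varphi_{k+1}\to H_k(M_A)\to\ker\varphi_k\to0,
\end{equation}
where $\varphi_k:H_k(W_a)\to H_k(W_a,N)$ is the natural map. Excision and
duality give
\[
H_k(W_a,N)\cong H_k(W,W\setminus W_b)\cong H^{d-k}(W_b)
\]
and identify $\varphi_k$ with the composition
\begin{equation}\label{composition}
H_k(W_a)\to H_k(W)\cong H^{d-k}(W)\to H^{d-k}(W_b).
\end{equation}

Let $x_S$ ($S\in\Delta_a$) and $y_J$ ($J\in\Delta_b$) be the bases of
$H_*(W_a)$ and $H_*(W_b)$ given by Lemma \ref{basis}. As the homology of $W$
and of $W_b$ is free, their cohomology groups have the dual bases $e_J^*$ and
$y_J^*$. We follow a basis element through \eqref{composition}.
\begin{itemize}
\item The first map sends $x_S$ to $e_S$ if $n-1\notin S$, and to $0$
otherwise.
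\item Poincar\'e duality on the torus $W=(S^1)^d$ sends $e_S$ to $\pm e_J^*$,
where $J=\{1,\dots,d\}\setminus S$.
\item The last map is the transpose of $H_{d-k}(W_b)\to H_{d-k}(W)$. It sends
$e_J^*$ to $y_J^*$ if $J\in\Delta_b$, and to $0$ otherwise.
\end{itemize}
Thus $\varphi_k(x_S)=\pm y_J^*$ for each of the $\beta_k(\ell^+,\ell^-)$
splittings $S\sqcup J$ in (B), and $\varphi_k$ kills all the other $x_S$.
Different splittings have different sets $J$. So the kernel and the cokernel
of $\varphi_k$ are free abelian, and by (A) their ranks are
\[
\alpha_k(\ell^-)-\beta_k(\ell^+,\ell^-)\qquad\text{and}\qquad
\alpha_{d-k}(\ell^+)-\beta_k(\ell^+,\ell^-).
\]
Hence \eqref{sequence} splits, and $H_k(M_A)$ is free abelian of rank
\[
\alpha_k(\ell^-)-\beta_k(\ell^+,\ell^-)
+\alpha_{n-3-k}(\ell^+)-\beta_{k+1}(\ell^+,\ell^-).
\]
By \eqref{symmetry} this is the number in the theorem.
\end{proof}

\begin{remark}
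The basis used in \cite{FF} consists of the tori $q(T_S)$, and the corrected
classes $Y_I$ constructed there are combinations of the same tori as certain
of our classes $x_S$ with $n-1\in S$. The calculation with orientations in
\cite{FF} serves to show that the $Y_I$ lie in the kernel of $\varphi_k$. Here
no calculation is needed: such an $x_S$ is a multiple of $\omega$, so it
vanishes already in $H_*(W)$, and $\varphi_k$ factors through that group.
\end{remark}

\end{document}
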